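\documentclass[preprint]{imsart}

\usepackage[OT1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\bv}[1]{\boldsymbol{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\law}{\mathscr{L}}
\newcommand{\bigO}{\mathcal{O}}

\begin{document}

\begin{frontmatter}
\title{A short proof of the normal approximation for discrete-time occupancy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\runtitle{A short proof for occupancy processes}

\begin{abstract}
We give a short proof of the bound of Hodgkinson, McVinish and Pollett on the
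distance between an occupancy process and an autoregressive Gaussian process.
The statement in their preprint is false as printed: the Gaussian noise has the
wrong variance, and one constant is an empty sum. With these two points
repaired, we prove the bound under the original hypotheses, with smaller
model-dependent constants and without its logarithmic factor. The proof consists
of one martingale expansion along a path in the unit cube, followed by the
Berry--Esseen theorem for independent summands.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Many models of metapopulations \citep{Hanski}, epidemics on networks
\citep{Gomez} and evolving random graphs consist of binary components that are
updated independently, given the present state of the whole system. Hodgkinson,
McVinish and Pollett \citep{HMP} call these \emph{occupancy processes}, and
study their normal approximation without assuming any symmetry between
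components. Our purpose is to give a simpler proof of their main theorem. We
keep their notation, and all references to \citep{HMP} are to its arXiv version.

Thus $\bv{X}_t=(X_{1,t},\dots,X_{n,t})$, $t=0,1,\dots$, is a Markov chain on
$\{0,1\}^n$ with a fixed initial state. Given $\bv{X}_t$, the variables
$X_{i,t+1}$ are independent, with means $P_{i,t}(\bv{X}_t)$. The \emph{global
rule} $P_t=(P_{i,t})_{i=1}^n$ is extended to a map of $[0,1]^n$ into itself such
that (I) $P_t\in\mathcal{C}^3$, and (II) $\partial_i^2P_{i,t}=0$ for every $i$.
By (II),
\begin{equation}
\label{eq:Decomp}
P_{i,t}(\bv{x})=x_iS_{i,t}(\bv{x})+(1-x_i)C_{i,t}(\bv{x}),
\end{equation}
where the \emph{survival} and \emph{colonization functions} $S_{i,t}$ and
$C_{i,t}$ are obtained from $P_{i,t}$ by setting $x_i=1$ and $x_i=0$,
respectively.

The deterministic approximation is given by $\bv{p}_0=\bv{X}_0$ and
$\bv{p}_{t+1}=P_t(\bv{p}_t)$. Given \emph{noise variances} $v_{i,t}\in[0,1]$,
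the Gaussian approximation is defined by $\bv{Z}_0=\bv{p}_0$ and
\begin{equation}
\label{eq:Gauss}
Z_{i,t+1}=p_{i,t+1}+\sum_{j=1}^n\partial_jP_{i,t}(\bv{p}_t)(Z_{j,t}-p_{j,t})
+z_{i,t+1}\sqrt{v_{i,t+1}},
\end{equation}
with independent standard normal $z_{i,t}$. Put
$\zeta_t=n^{-1/2}(\bv{X}_t-\bv{p}_t)$ and $\xi_t=n^{-1/2}(\bv{Z}_t-\bv{p}_t)$.
Let $D_t$ be the transposed Jacobian matrix of $P_t$ at $\bv{p}_t$, and let
$D_{s,t}=D_s\cdots D_{t-1}$, with $D_{t,t}=I$. Iterating (\ref{eq:Gauss}) shows
that, for $h\in\mathbb{R}^n$,\footnote{The recursion displayed in \citep{HMP}
has the time index of $P$ shifted by one. Ours agrees with the covariance
formula and the proofs there.}
\begin{equation}
\label{eq:XiLaw}
\langle\xi_t,h\rangle\sim\mathcal{N}\Big(0,\sum_{r=1}^t\sigma_r^2[D_{r,t}h]\Big),
\qquad\text{where}\quad
\sigma_r^2[h]=\frac1n\sum_{i=1}^nh_i^2v_{i,r}.
\end{equation}
As in \citep{HMP}, any $\sigma_r[\cdot]$ that appears in a denominator is
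assumed positive.

We identify laws on $\mathbb{R}$ with their distribution functions, and measure
the distance between them by $\|\law(X)-\law(Y)\|_q$, the norm of
$L^q(\mathbb{R})$. This is the Wasserstein metric when $q=1$ and the Kolmogorov
metric when $q=\infty$. The global rule enters the bounds through
\begin{align*}
\alpha_t&=\max_j\sum_{i:\,i\neq j}\|\partial_jP_{i,t}\|_\infty,&
\beta_t^2&=\frac1n\sum_{i,j:\,i\neq j}\|\partial_jP_{i,t}\|_\infty^2,\\
\Gamma_t&=\max_{j,k}\sum_i\|\partial_j\partial_kP_{i,t}\|_\infty,&
\gamma_t&=\frac1n\sum_{i,j}\|\partial_j^2P_{i,t}\|_\infty,\\
\delta_t&=\max_j\sum_{i,k}\|\partial_j\partial_k^2P_{i,t}\|_\infty,&
\alpha_{s,t}&=\sum_{r=s+1}^{t-1}\alpha_r,
\end{align*}
and $\psi_t=\beta_t+\gamma_t$. Theorem~1 of \citep{HMP} takes
$v_{i,t}=p_{i,t}(1-p_{i,t})$ and asserts that, for a universal constant $C$ and
all $h$, $t\geq1$ and $1\leq q\leq\infty$,
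\begin{equation}
\label{eq:HMP}
\|\law\langle\zeta_t,h\rangle-\law\langle\xi_t,h\rangle\|_q
\leq C\|h\|_\infty^{4-1/q}\sqrt{\frac{1+\log n}{n}}\,\sum_{s=0}^{t-1}
\frac{\kappa_s\,e^{(4-1/q)\alpha_{s,t}}}{\sigma_{s+1}^{4-2/q}[D_{s+1,t}h]},
\end{equation}
where
\[
\kappa_t=(1+\alpha_t+n\Gamma_t+\sqrt n\,\delta_t)\;t\sum_{s=0}^{t-1}
(1+\sqrt n\,\psi_s+n\psi_s^2)\,e^{16\alpha_{s,t}}.
\]

Read literally, this assertion is false, for two reasons. The lesser one is that
$\kappa_0=0$, so that (\ref{eq:HMP}) would make the discrete variable
$\langle\zeta_1,h\rangle$ exactly normal. \emph{From now on we set
$\kappa_0=1$.} The other concerns the noise. Take
$P_{i,t}(\bv{x})=\frac14+\frac12x_i$, $\bv{X}_0=\bv{0}$ and $h=(1,\dots,1)$. The
nodes are independent, with $p_{i,1}=\frac14$ and $p_{i,2}=\frac38$, so
$\langle\zeta_2,h\rangle$ converges in law to $\mathcal{N}(0,\frac{15}{64})$ as
$n\to\infty$. But the choice $v_{i,t}=p_{i,t}(1-p_{i,t})$ gives
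\[
\var\langle\xi_2,h\rangle=\tfrac14\cdot\tfrac3{16}+\tfrac{15}{64}=\tfrac{18}{64}.
\]
The left-hand side of (\ref{eq:HMP}) therefore stays away from zero. The
right-hand side tends to zero, because $\alpha_t,\psi_t,\Gamma_t,\delta_t$ all
vanish and the denominators do not depend on $n$. (In \citep[\S3]{HMP}, the
bound on the second derivatives of the conditional variance omits the terms
$(\partial_iP_{i,t})^2$.)

The noise added in one step should have the \emph{conditional} variance
$P_{i,t}(1-P_{i,t})$, averaged over the current state. Accordingly, let
\[
Q_{i,t}(\bv{x})=\sum_{\bv{y}\in\{0,1\}^n}P_{i,t}(\bv{y})[1-P_{i,t}(\bv{y})]
\prod_{j=1}^nx_j^{y_j}(1-x_j)^{1-y_j}
\]
be the multilinear function that agrees with $P_{i,t}(1-P_{i,t})$ on
$\{0,1\}^n$, and set
\[
v^*_{i,t+1}=Q_{i,t}(\bv{p}_t),\qquad
\theta_t=\frac1n\sum_{i=1}^n|v_{i,t+1}-v^*_{i,t+1}|.
\]
In the example, $v^*_{i,1}=v^*_{i,2}=\frac3{16}$, which gives the correct total
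$\frac{15}{64}$. A closed-form substitute for $v^*$ is given in
\S\ref{sec:Examples}. Finally, let
\[
K_t=1+\sqrt n\sum_{s=0}^{t-1}\psi_se^{4\alpha_{s,t}},
\]
and put $\hat\kappa_0=1$ and
$\hat\kappa_t=(1+\alpha_t+n\Gamma_t+\sqrt n\,\delta_t)K_t^2$ for $t\geq1$. Our
main result covers every choice of noise variances.

\begin{theorem}
\label{thm:Main}
For all noise variances $v_{i,t}\in[0,1]$, all $h\in\mathbb{R}^n$, $t\geq1$ and
$1\leq q\leq\infty$,
\[
\|\law\langle\zeta_t,h\rangle-\law\langle\xi_t,h\rangle\|_q
\leq C\|h\|_\infty^2\sum_{s=0}^{t-1}
\frac{e^{2\alpha_{s,t}}}{\sigma_{s+1}^{2-1/q}[D_{s+1,t}h]}
\Big(\frac{\hat\kappa_s}{\sqrt n}+\theta_s\Big),
\]
where $C$ is a universal constant.
\end{theorem}

The repaired theorem of \citep{HMP} follows on comparing constants.

\begin{corollary}
\label{cor:HMP}
If $v=v^*$ in \textup{(\ref{eq:Gauss})} and \textup{(\ref{eq:XiLaw})}, then
\textup{(\ref{eq:HMP})} holds, even with the factor $\sqrt{1+\log n}$ deleted.
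For any other $v$, including $v_{i,t}=p_{i,t}(1-p_{i,t})$, the same is true with
$\kappa_s+\sqrt n\,\theta_s$ in place of $\kappa_s$.
\end{corollary}

The order $n^{-1/2}$ cannot be improved, as the binomial distribution shows at
$t=1$. In \citep[Remark 12]{HMP} the logarithm was removed for rules of a
special form. The same order was obtained by Del Moral and Tindel \citep{DT} for
exchangeable Feynman--Kac particle systems, whose limiting variance is also
built from averaged conditional variances. Autoregressive limits for homogeneous
metapopulations are treated in \citep{BP}, and a recent central limit theorem
for non-exchangeable diffusions, without a rate, is in \citep{SY}.

The only earlier argument we know for a bound of the generality of
(\ref{eq:HMP}) is that of \citep{HMP}. It couples $\bv{X}_t$ to a process with
independent nodes. The coupling and the linearisation error are then controlled
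with McDiarmid's inequality, a conditional Rosenthal inequality, the
Efron--Stein inequality and a maximal inequality for Orlicz norms. Finally, the
Stein equation is analysed separately for $q=1$ and $q=\infty$. We retain the
reduction in \citep{HMP} to one time step, and to estimates of the conditional
mean and variance in that step. The coupling and the four inequalities are
replaced by a single second-moment computation (Lemma~\ref{lem:Path}). The Stein
equation is not needed, since the Berry--Esseen theorem for independent summands
can be applied conditionally as it stands. That theorem is the only result we
quote.

In \S\ref{sec:Det} we estimate the error of the deterministic approximation to
first and second order. Theorem~\ref{thm:Main} and Corollary~\ref{cor:HMP} are
deduced in \S\ref{sec:Normal}. The examples in \S\ref{sec:Examples} are not
needed for the proofs.

\section{\label{sec:Det}Accuracy of the deterministic approximation}

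The usual way to compare $\bv{X}_t$ with $\bv{p}_t$ is the independent node
coupling of Barbour, McVinish and Pollett \citep{BMP}, which follows Barbour and
Luczak \citep{BL} and was developed further in \citep{HMP,MH}. We use the
transition rule of those independent nodes, but construct no second process.
Instead we join $\bv{p}_t$ to $\bv{X}_t$ by a path. This combines two familiar
devices: changing one coordinate at a time, as in Lindeberg's method
\citep{Chatterjee}, and transporting the current state by the limiting dynamics
to get a martingale plus a small drift, as in \citep{DT}.

For a random variable $Y$, write $\|Y\|_r=(\E|Y|^r)^{1/r}$. The following
estimates take the place of \citep[Theorem 5 and Proposition 9]{HMP}.

\begin{theorem}
\label{thm:Det}
Let $t\geq0$. If $f\in\mathcal{C}^2([0,1]^n)$, then
\begin{equation}
\label{eq:First}
\|f(\bv{X}_t)-f(\bv{p}_t)\|_2\leq4K_t\sqrt n\max_j\|\partial_jf\|_\infty
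+\frac12\sum_j\|\partial_j^2f\|_\infty.
\end{equation}
If $f\in\mathcal{C}^3([0,1]^n)$, then
\begin{equation}
\label{eq:Second}
\E\big|f(\bv{X}_t)-f(\bv{p}_t)-\langle\bv{X}_t-\bv{p}_t,\nabla f(\bv{p}_t)\rangle\big|
\leq20K_t^2(nA+\sqrt nB),
\end{equation}
where $A=\max_{j,k}\|\partial_j\partial_kf\|_\infty$ and
$B=\max_j\sum_k\|\partial_j\partial_k^2f\|_\infty$.
\end{theorem}

To construct the path, freeze the surroundings of node $i$ at $\bv{p}_s$. This
gives the affine map
\[
\phi_{i,s}(x)=xS_{i,s}(\bv{p}_s)+(1-x)C_{i,s}(\bv{p}_s)
\]
of $[0,1]$ into itself, which sends $p_{i,s}$ to $p_{i,s+1}$. The error made by
freezing, and the noise in the true transition, are
\[
\varepsilon_{i,s}=P_{i,s}(\bv{X}_s)-\phi_{i,s}(X_{i,s}),\qquad
\eta_{i,s}=X_{i,s+1}-P_{i,s}(\bv{X}_s).
\]
Fix $t$. Let $F_{i,s}=\phi_{i,t-1}\circ\cdots\circ\phi_{i,s}$, with $F_{i,t}$
the identity, and let $\rho_{i,s}\in[-1,1]$ be the slope of $F_{i,s}$. The
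weights $w_{i,s}=\rho_{i,s+1}^2-\rho_{i,s}^2$ are non-random and non-negative,
and they telescope:
\begin{equation}
\label{eq:Weights}
\sum_{s=0}^{t-1}w_{i,s}\leq1.
\end{equation}

The path starts at $(F_{i,0}(X_{i,0}))_{i=1}^n=\bv{p}_t$. For each
$s=0,\dots,t-1$ in turn, reveal $X_{1,s+1},\dots,X_{n,s+1}$ one by one. At step
$(i,s)$, when $X_{i,s+1}$ is revealed, move the $i$-th coordinate
\[
\text{from}\quad F_{i,s}(X_{i,s})\quad\text{to}\quad F_{i,s+1}(X_{i,s+1}).
\]
The path stays in $[0,1]^n$ and reaches $\bv{X}_t$ after $nt$ steps. Let
$\bv{Y}^{i,s}$ be its position just before step $(i,s)$. By a \emph{point of the
path} we mean its position after a fixed number of steps.

\begin{lemma}
\label{lem:Path}
Let $f\in\mathcal{C}^2([0,1]^n)$, and let $G_{i,s}$ be the maximum of
$|\partial_if|$ over the points of the cube that differ from $\bv{Y}^{i,s}$ at
most in coordinate $i$. For every point $\bv{Y}$ of the path and $r\in\{1,2\}$,
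\begin{multline*}
\|f(\bv{Y})-f(\bv{p}_t)\|_r\leq
\Big(\sum_{i,s}\E\big[G_{i,s}^2(w_{i,s}+|\varepsilon_{i,s}|)\big]\Big)^{1/2}\\
+\sum_{i,s}\|G_{i,s}\varepsilon_{i,s}\|_r+\frac12\sum_i\|\partial_i^2f\|_\infty,
\end{multline*}
where the sums run over $1\leq i\leq n$ and $0\leq s<t$.
\end{lemma}

\begin{proof}
Consider step $(i,s)$. Put $u=\phi_{i,s}(X_{i,s})$, and let $\lambda$ be the
slope of $\phi_{i,s}$. Then $u$ is an endpoint of a subinterval of $[0,1]$ of
length $|\lambda|$, so $u(1-u)\leq1-|\lambda|\leq1-\lambda^2$. As
$\rho_{i,s}=\lambda\rho_{i,s+1}$, this gives
\begin{equation}
\label{eq:Key}
\rho_{i,s+1}^2\,u(1-u)\leq w_{i,s}.
\end{equation}
For $x\in[0,1]$, let $g(x)$ be the value of $f$ at $\bv{Y}^{i,s}$ with its
$i$-th coordinate reset to $F_{i,s+1}(x)$. Put $\Delta=g(1)-g(0)$, so that
$|\Delta|\leq|\rho_{i,s+1}|G_{i,s}$. Because
$X_{i,s+1}=u+\varepsilon_{i,s}+\eta_{i,s}$ is $0$ or $1$, the change in $f$ over
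this step is
\[
g(X_{i,s+1})-g(u)=\Delta\,\eta_{i,s}+\Delta\,\varepsilon_{i,s}
+\big[ug(1)+(1-u)g(0)-g(u)\big].
\]
We sum this identity over the steps leading to $\bv{Y}$, and treat the three
terms in order.

Given everything revealed before step $(i,s)$, the quantities $\Delta$, $u$ and
$\varepsilon_{i,s}$ are known, and $X_{i,s+1}$ is Bernoulli with mean
$u+\varepsilon_{i,s}$. The first terms are therefore martingale differences, and
so are orthogonal. Since $x(1-x)$ is $1$-Lipschitz on $[0,1]$, (\ref{eq:Key})
bounds their conditional variances by
\[
\Delta^2\big[u(1-u)+|\varepsilon_{i,s}|\big]\leq
G_{i,s}^2(w_{i,s}+|\varepsilon_{i,s}|).
\]
The second term is at most $G_{i,s}|\varepsilon_{i,s}|$ in modulus. The third is
the error of linear interpolation, so its modulus is at most
$\frac12u(1-u)\|g''\|_\infty\leq\frac12w_{i,s}\|\partial_i^2f\|_\infty$, again
by (\ref{eq:Key}). The triangle inequality and (\ref{eq:Weights}) finish the
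proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Det}]
Let $\ell_{j,t}=\sum_{s<t}\|\varepsilon_{j,s}\|_2$ and $L_t=\sum_j\ell_{j,t}$.
Use Lemma~\ref{lem:Path} with $r=2$ and
$G_{j,s}\leq a_j:=\|\partial_jf\|_\infty$. By (\ref{eq:Weights}), the square root
there is at most the Euclidean norm of the vector $(a_j+a_j\ell_{j,t})_j$.
Hence, at every point $\bv{Y}$ of the path,
\begin{equation}
\label{eq:Raw}
\|f(\bv{Y})-f(\bv{p}_t)\|_2\leq\Big(\sum_ja_j^2\Big)^{1/2}
+2\sum_ja_j\ell_{j,t}+\frac12\sum_j\|\partial_j^2f\|_\infty.
\end{equation}
This inequality also controls $L_t$. Indeed, by (\ref{eq:Decomp}),
\[
|\varepsilon_{i,t}|\leq|S_{i,t}(\bv{X}_t)-S_{i,t}(\bv{p}_t)|
+|C_{i,t}(\bv{X}_t)-C_{i,t}(\bv{p}_t)|.
\]
The functions $S_{i,t}$ and $C_{i,t}$ do not depend on $x_i$, and their other
derivatives are bounded by the supremum norms of those of $P_{i,t}$. Apply
(\ref{eq:Raw}) to both with $\bv{Y}=\bv{X}_t$, and sum over $i$, using the
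Cauchy--Schwarz inequality on the first term. The result is
\[
L_{t+1}-L_t\leq2n\beta_t+4\alpha_tL_t+n\gamma_t.
\]
Thus $L_{t+1}\leq e^{4\alpha_t}L_t+2n\psi_t$ for every $t$, and since $L_0=0$,
\begin{equation}
\label{eq:L}
L_t\leq2n\sum_{s=0}^{t-1}\psi_se^{4\alpha_{s,t}}=2\sqrt n\,(K_t-1).
\end{equation}
Inserting (\ref{eq:L}) into (\ref{eq:Raw}) proves (\ref{eq:First}), and proves
it \emph{with any point of the path in place of $\bv{X}_t$}.

For (\ref{eq:Second}), subtract an affine function from $f$ so that
$f(\bv{p}_t)=0$ and $\nabla f(\bv{p}_t)=0$. This changes neither $A$ nor $B$. By
the mean value theorem,
\[
G_{i,s}\leq nA\qquad\text{and}\qquad G_{i,s}\leq|\partial_if(\bv{Y}^{i,s})|+A.
\]
Applying (\ref{eq:First}) to $\partial_if$ at the point $\bv{Y}^{i,s}$ gives
$\|G_{i,s}\|_2\leq M:=5K_t\sqrt nA+B$. By the Cauchy--Schwarz inequality and
(\ref{eq:L}),
\[
\sum_{i,s}\|G_{i,s}\varepsilon_{i,s}\|_1\leq ML_t\leq2K_t\sqrt nM,
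\]
and therefore, by (\ref{eq:Weights}),
\[
\sum_{i,s}\E\big[G_{i,s}^2(w_{i,s}+|\varepsilon_{i,s}|)\big]
\leq nM^2+nA\cdot2K_t\sqrt nM\leq2nM^2.
\]
Also $\frac12\sum_i\|\partial_i^2f\|_\infty\leq\frac12nA\leq\frac1{10}\sqrt nM$.
Lemma~\ref{lem:Path} with $r=1$ now yields $\E|f(\bv{X}_t)|\leq4K_t\sqrt nM$,
which implies (\ref{eq:Second}).
\end{proof}

\begin{remark}
The logarithm in \citep[Proposition 9]{HMP} comes from the maximum of $n$ random
partial derivatives, taken inside an expectation. Here each derivative $G_{i,s}$
is paired with the error $\varepsilon_{i,s}$ at its own node, so its second
moment is enough.
\end{remark}

\section{\label{sec:Normal}The Berry--Esseen bound for occupancy processes}

We first reduce Theorem~\ref{thm:Main} to a single time step. This reduction is
taken from \citep[\S3]{HMP}, whose authors acknowledge A.~D.~Barbour for insight
into it and compare it with work of Goldstein \citep{Goldstein}. Let
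$z_1,z_2,\dots$ be independent standard normal variables, independent of the
chain, and put
\[
T_s=\langle\zeta_s,D_{s,t}h\rangle+\sum_{r=s+1}^t\sigma_r[D_{r,t}h]\,z_r,
\qquad0\leq s\leq t.
\]
Then $T_t=\langle\zeta_t,h\rangle$, while $T_0$ has the law (\ref{eq:XiLaw})
because $\zeta_0=0$. The terms with $r\geq s+2$ are common to $T_s$ and
$T_{s+1}$, and independent of the remaining terms. Convolution with a
probability measure does not increase $L^q$ norms, so these terms may be dropped
when bounding $\|\law(T_{s+1})-\law(T_s)\|_q$. Moreover,
$|\partial_jP_{j,r}|\leq1$ by (\ref{eq:Decomp}), so
\begin{equation}
\label{eq:Column}
\max_j\sum_i\|\partial_jP_{i,r}\|_\infty\leq1+\alpha_r,
\end{equation}
and hence $\|D_{s+1,t}h\|_\infty\leq e^{\alpha_{s,t}}\|h\|_\infty$. By the
triangle inequality, Theorem~\ref{thm:Main} follows on applying the next
proposition at each time $s<t$ to the vector $D_{s+1,t}h$. The value of the
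universal constant $C$ may change from line to line.

\begin{proposition}
\label{prop:OneStep}
Let $t\geq0$ and $h\in\mathbb{R}^n$, let $\sigma=\sigma_{t+1}[h]>0$, and let $z$
be standard normal and independent of the chain. For $1\leq q\leq\infty$,
\[
\big\|\law\langle\zeta_{t+1},h\rangle
-\law\big(\langle\zeta_t,D_th\rangle+\sigma z\big)\big\|_q
\leq\frac{C\|h\|_\infty^2}{\sigma^{2-1/q}}
\Big(\frac{\hat\kappa_t}{\sqrt n}+\theta_t\Big).
\]
\end{proposition}

Given $\bv{X}_t$, we are comparing a sum of independent variables with a normal
law whose mean and variance are slightly different from its own. The
Berry--Esseen theorem \citep[Theorem 3.6 and Corollary 4.2]{CGS} states that, if
$U_1,\dots,U_n$ are independent and centred, with $\sum_i\var\,U_i=1$, then
\begin{equation}
\label{eq:BE}
\Big\|\law\Big(\sum_iU_i\Big)-\mathcal{N}(0,1)\Big\|_q\leq C\sum_i\E|U_i|^3,
\qquad q\in\{1,\infty\}.
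\end{equation}
We use it in the following form.

\begin{lemma}
\label{lem:BE}
Let $T$ be a finite sum of independent random variables, each within $b$ of its
mean, and let $\mu=\E T$ and $\tau^2=\var\,T$. For $m\in\mathbb{R}$, $\sigma>0$
and $1\leq q\leq\infty$,
\[
\|\law(T)-\mathcal{N}(m,\sigma^2)\|_q\leq C\sigma^{1/q}
\Big(\frac{b+|\mu-m|}{\sigma}+\frac{|\tau^2-\sigma^2|}{\sigma^2}\Big).
\]
\end{lemma}

\begin{proof}
By an affine change of variable, assume $m=0$ and $\sigma=1$. Since
$\|\cdot\|_q\leq\max(\|\cdot\|_1,\|\cdot\|_\infty)$, only $q=1$ and $q=\infty$
need be considered. Note that $|\tau-1|\leq|\tau^2-1|$, and that the third
absolute central moments of the summands add up to at most $b\tau^2$.

For $q=1$, (\ref{eq:BE}) places $\law(T)$ within $Cb$ of
$\mathcal{N}(\mu,\tau^2)$, trivially so if $\tau=0$. The latter is within
$\E|\mu+\tau z-z|\leq|\mu|+|\tau-1|$ of $\mathcal{N}(0,1)$.

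For $q=\infty$ we may assume $\tau\geq\frac12$, as otherwise
$|\tau^2-1|>\frac34$ and the claim is trivial. Then (\ref{eq:BE}) places
$\law(T)$ within $Cb/\tau\leq2Cb$ of $\mathcal{N}(\mu,\tau^2)$. The latter is
within $2|\mu|+2|\tau-1|$ of $\mathcal{N}(0,1)$, because the derivatives of its
distribution function in $\mu$ and in $\tau$ are bounded by $1/\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:OneStep}]
Write $H=\|h\|_\infty$, $f=\sum_ih_iP_{i,t}$ and $V=n^{-1}\sum_ih_i^2Q_{i,t}$.
Given $\bv{X}_t$, the variable $\langle\zeta_{t+1},h\rangle$ satisfies the
hypothesis of Lemma~\ref{lem:BE}, with
\[
b=\frac H{\sqrt n},\qquad\mu=\frac{f(\bv{X}_t)-f(\bv{p}_t)}{\sqrt n},\qquad
\tau^2=V(\bv{X}_t).
\]
Take $m=\langle\zeta_t,D_th\rangle$. Since $\nabla f(\bv{p}_t)=D_th$,
$A\leq H\Gamma_t$ and $B\leq H\delta_t$, inequality (\ref{eq:Second}) gives
\begin{equation}
\label{eq:Mean}
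\E|\mu-m|\leq20HK_t^2(n\Gamma_t+\sqrt n\,\delta_t)\,n^{-1/2}.
\end{equation}
Next, $\partial_jQ_{i,t}$ is a convex combination of the increments of
$P_{i,t}(1-P_{i,t})$ along the edges of the cube in direction $j$. Hence
$\|\partial_jQ_{i,t}\|_\infty\leq\|\partial_jP_{i,t}\|_\infty$, and
$\|\partial_jV\|_\infty\leq H^2(1+\alpha_t)/n$ by (\ref{eq:Column}). As
$\partial_j^2V=0$, inequality (\ref{eq:First}) gives
\begin{equation}
\label{eq:Var}
\E|\tau^2-V(\bv{p}_t)|\leq4H^2K_t(1+\alpha_t)\,n^{-1/2}.
\end{equation}
When $t=0$, the left-hand sides of (\ref{eq:Mean}) and (\ref{eq:Var}) vanish.
Finally, $|V(\bv{p}_t)-\sigma^2|\leq H^2\theta_t$ by the definition of
$\theta_t$.

A distribution function is the average of its conditional versions given
$\bv{X}_t$. The distance we seek is therefore at most the expectation of the
bound in Lemma~\ref{lem:BE}, and so at most
\[
C\sigma^{1/q}\Big[\frac H\sigma\cdot\frac{\hat\kappa_t}{\sqrt n}
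+\frac{H^2}{\sigma^2}\Big(\frac{\hat\kappa_t}{\sqrt n}+\theta_t\Big)\Big].
\]
Since $\sigma\leq H$, this proves the proposition, and with it
Theorem~\ref{thm:Main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:HMP}]
For $t\geq1$, the Cauchy--Schwarz inequality gives
\[
K_t^2\leq\Big(\sum_{s=0}^{t-1}(1+\sqrt n\,\psi_s)e^{4\alpha_{s,t}}\Big)^2
\leq2t\sum_{s=0}^{t-1}(1+n\psi_s^2)e^{8\alpha_{s,t}}.
\]
Thus $\hat\kappa_t\leq2\kappa_t$ for every $t\geq0$. Now multiply the $s$-th
term in Theorem~\ref{thm:Main} by
\[
\Big(\frac{\|h\|_\infty e^{\alpha_{s,t}}}{\sigma_{s+1}[D_{s+1,t}h]}\Big)^{2-1/q}\geq1.
\]
This produces exactly the exponents in (\ref{eq:HMP}). If $v=v^*$, then every
$\theta_s$ is zero.
\end{proof}

\section{\label{sec:Examples}Applications}

We finish by bounding $\theta_t$ for two explicit choices of the noise, and by
treating one model from \citep{HMP}. For both choices $\theta_0=0$, because
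$\bv{p}_0$ is a vertex of the cube.

\begin{example}[Noise in Closed Form]
\label{ex:Closed}
Take $v_{i,t+1}=\tilde Q_{i,t}(\bv{p}_t)$, where
\[
\tilde Q_{i,t}(\bv{x})=x_iS_{i,t}(\bv{x})[1-S_{i,t}(\bv{x})]
+(1-x_i)C_{i,t}(\bv{x})[1-C_{i,t}(\bv{x})].
\]
This function agrees with $Q_{i,t}$ on $\{0,1\}^n$. Hence
$Q_{i,t}=I_1\cdots I_n\tilde Q_{i,t}$, where $I_j$ denotes linear interpolation
between $x_j=0$ and $x_j=1$. Each $I_j$ is a contraction in the supremum norm,
so
\[
\|Q_{i,t}-\tilde Q_{i,t}\|_\infty
\leq\sum_j\|I_j\tilde Q_{i,t}-\tilde Q_{i,t}\|_\infty
\leq\frac18\sum_j\|\partial_j^2\tilde Q_{i,t}\|_\infty.
\]
In the last sum the term $j=i$ vanishes, and each other term is at most
$\|\partial_j^2P_{i,t}\|_\infty+2\|\partial_jP_{i,t}\|_\infty^2$. Therefore
\begin{equation}
\label{eq:Theta}
\theta_t\leq\tfrac18(\gamma_t+2\beta_t^2).
\end{equation}
Since $\gamma_t\leq\Gamma_t$, we have $\sqrt n\,\theta_t\leq\hat\kappa_t$
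whenever $\beta_t\leq n^{-1/4}$. In that case the term $\theta_t$ can be omitted
from Theorem~\ref{thm:Main} and Corollary~\ref{cor:HMP}. For large $n$, this
covers the regime $\beta_t=\bigO(n^{-1/2})$ of the central limit theorem in
\citep{HMP}.

Some restriction on $\beta_t$ is needed. Let $P_{i,0}=\frac12$ and
$P_{i,1}(\bv{x})=x_{i+1}$, with indices modulo $n\geq2$, and let
$h=(1,\dots,1)$. Then $\hat\kappa_1=2$ and
$\langle\zeta_2,h\rangle=\langle\zeta_1,h\rangle$ has limit
$\mathcal{N}(0,\frac14)$, yet this choice of noise gives
$\var\langle\xi_2,h\rangle=\frac12$.
\end{example}

\begin{example}[The Original Noise]
Take $v_{i,t}=p_{i,t}(1-p_{i,t})$, as in \citep{HMP}. By (\ref{eq:Decomp}),
\[
p_{i,t+1}(1-p_{i,t+1})=\tilde Q_{i,t}(\bv{p}_t)
+p_{i,t}(1-p_{i,t})[S_{i,t}(\bv{p}_t)-C_{i,t}(\bv{p}_t)]^2.
\]
The last term is the variance that node $i$ inherits from its own previous
state. The linear term of (\ref{eq:Gauss}) already carries it, so this choice
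counts it twice. By (\ref{eq:Theta}),
\[
\theta_t\leq\tfrac18(\gamma_t+2\beta_t^2)+\frac1n\sum_{i=1}^n
p_{i,t}(1-p_{i,t})[S_{i,t}(\bv{p}_t)-C_{i,t}(\bv{p}_t)]^2.
\]
In particular, (\ref{eq:HMP}) does hold for the original noise, with
$\kappa_0=1$ and without the logarithm, if $\beta_s\leq n^{-1/4}$ and
$S_{i,s}(\bv{p}_s)=C_{i,s}(\bv{p}_s)$ for all $i$ and $1\leq s<t$.
\end{example}

\begin{example}[Spreading Processes]
In the epidemic model of \citep[Example 1]{HMP} without reinfection, each $S_i$
is constant and $C_i(\bv{x})=1-\prod_{j\neq i}(1-r_{ij}x_j)$. Suppose that the
infection probabilities satisfy $r_{ij}\leq\bar r/n$. The rule is multilinear,
so $\gamma_t=\delta_t=0$, and differentiation gives
\[
\alpha_t\leq\bar r,\qquad\sqrt n\,\beta_t\leq\bar r,\qquad
n\Gamma_t\leq\bar r^2+2\bar r.
\]
Hence $\hat\kappa_t$ is bounded in terms of $\bar r$ and $t$ alone. Take the
noise of Example~\ref{ex:Closed}, fix $t$, and let $\|h\|_\infty\leq1$. If the
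quantities $\sigma_s[D_{s,t}h]$, $1\leq s\leq t$, stay away from zero, then
Theorem~\ref{thm:Main} gives
\[
\|\law\langle\zeta_t,h\rangle-\law\langle\xi_t,h\rangle\|_q=\bigO(n^{-1/2}),
\qquad1\leq q\leq\infty.
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{BL}
A.~D. Barbour and M.~J. Luczak (2008).
Laws of large numbers for epidemic models with countably many types.
\emph{Ann. Appl. Probab.} \textbf{18}, 2208--2238.

\bibitem{BMP}
A.~D. Barbour, R. McVinish and P.~K. Pollett (2015).
Connecting deterministic and stochastic metapopulation models.
\emph{J. Math. Biol.} \textbf{71}, 1481--1504.

\bibitem{BP}
F.~M. Buckley and P.~K. Pollett (2010).
Limit theorems for discrete-time metapopulation models.
\emph{Probab. Surv.} \textbf{7}, 53--83.

\bibitem{Chatterjee}
S. Chatterjee (2006).
A generalization of the Lindeberg principle.
\emph{Ann. Probab.} \textbf{34}, 2061--2076.

\bibitem{CGS}
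L.~H.~Y. Chen, L. Goldstein and Q.-M. Shao (2011).
\emph{Normal Approximation by Stein's Method}. Springer, Heidelberg.

\bibitem{DT}
P. Del Moral and S. Tindel (2005).
A Berry--Esseen theorem for Feynman--Kac and interacting particle models.
\emph{Ann. Appl. Probab.} \textbf{15}, 941--962. arXiv:math/0503522.

\bibitem{Goldstein}
L. Goldstein (2004).
Normal approximation for hierarchical structures.
\emph{Ann. Appl. Probab.} \textbf{14}, 1950--1969.

\bibitem{Gomez}
S. G\'omez, A. Arenas, J. Borge-Holthoefer, S. Meloni and Y. Moreno (2010).
Discrete-time Markov chain approach to contact-based disease spreading in
complex networks. \emph{Europhys. Lett.} \textbf{89}, 38009.

\bibitem{Hanski}
I. Hanski (1994).
A practical model of metapopulation dynamics.
\emph{J. Anim. Ecol.} \textbf{63}, 151--162.

\bibitem{HMP}
L. Hodgkinson, R. McVinish and P.~K. Pollett (2018).
Normal approximations for discrete-time occupancy processes.
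arXiv:1801.00542. Journal version: \emph{Stochastic Process. Appl.}
\textbf{130} (2020).

\bibitem{MH}
R. McVinish and L. Hodgkinson (2019).
Fast approximate simulation of finite long-range spin systems.
arXiv:1910.03725.

\bibitem{SY}
M. Shkolnikov and L.~C. Yeung (2026).
Universal central limit theorem for non-exchangeable interacting diffusions.
arXiv:2607.07598.

\end{thebibliography}

\end{document}
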